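# Localization from products: a short proof of Kaledin's localization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaledin proved that Hochschild homology twisted by the non-additive trace functor $V\mapsto (V^{\otimes l})_{\mathbb Z/l}$ satisfies Keller's localization theorem. We give a short, self-contained proof by reducing an arbitrary exact sequence $A\to B\to C$ of DG categories to the product $A\times C$. The reduction works for every trace functor of finite degree, so it also gives a general criterion for localization.

## 1. Introduction

Let $k$ be a commutative ring. We consider small DG categories whose Hom complexes are unbounded complexes of projective $k$-modules. A sequence of DG functors
$$A\xrightarrow{f}B\xrightarrow{g}C$$
is *exact* if, on derived categories, $f^*g^*=0$, the functor $g^*$ is fully faithful, and $f^*$ induces an equivalence $D(B)/g^*D(C)\simeq D(A)$.

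A subscript on a bimodule denotes restriction on that side along $f$, $g$ or $gf$. An exact sequence gives a triangle of $B$-bimodules
$$M_0=B_A\otimes^{L}_A{}_AB\longrightarrow B\longrightarrow M_1={}_BC_B\longrightarrow . \tag{1}$$

To a trace functor $F$ on projective $k$-modules, Kaledin [K] attaches twisted Hochschild complexes $CH(B,M)$ and $CH(B)=CH(B,B)$, recalled below. His basic example is the cyclic power $\mathrm{Cycl}^l(V)=(V^{\otimes l})_{\mathbb Z/l}$.

**Theorem.** *Let $F=\mathrm{Cycl}^l$ with $l\ge1$. More generally, let $F$ be any module-valued trace functor with $F(0)=0$ and the following two properties.*

* **(D)** *There is an $l$ such that, for every finite or infinite decomposition $V=\bigoplus_s V_s$, the module $F(V)$ is the sum of its submodules $F(V_{s_1}+\dots+V_{s_l})$.*
* **(P)** *For DG algebras $R_0,R_1$ with bimodules $N_0,N_1$, the projections induce a chain homotopy equivalence*
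$$CH(R_0\times R_1,N_0\times N_1)\to CH(R_0,N_0)\oplus CH(R_1,N_1).$$

*Then, for every exact sequence, (1) induces a distinguished triangle*
$$CH(B,M_0)\to CH(B)\to CH(B,M_1)\to$$
*in the homotopy category of complexes. Its outer terms are equivalent to $CH(A)$ and $CH(C)$.*

### Previous results

The case $l=1$ is Keller's theorem [Ke]. Later proofs and generalizations [BM, HSS, HNS] use that the trace is exact in the bimodule, which fails for $l>1$. Mao [M] treats related invariants of Kaledin through genuine equivariant topological Hochschild homology.

The case $F=\mathrm{Cycl}^l$ is the main theorem of Kaledin's paper [K, Proposition 5.10], and his is the only proof I know. It constructs trace theories from cyclic nerves of 2-categories and obtains homotopy invariance from a theory of filterable functors. It then computes the trace theory of $\mathrm{Cycl}^l$ and decomposes its value on a direct sum according to cyclic words, which brings in $\mathrm{Cycl}^d$ for all $d\mid l$. This decomposition identifies the graded pieces of a filtration on $CH(B)$. Kaledin leaves open the problem of axiomatizing the localizing trace functors.

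### What is new

We reduce localization to (P) in two steps.

1. The sum $M_0\oplus M_1$ is a row times a column. The column times the row is a diagonal $2\times2$ matrix over $A\times C$. So (P) settles the split case.
2. A Čech nerve resolves (1) by split triangles.

The only computation with cyclic powers is one explicit homotopy, which proves (P). We need no 2-categories, trace theories, filterable functors or decomposition into cyclic words, and $l$ stays fixed. The proof takes only definitions from [K].

Several ingredients are not new. The orthogonality of $M_0$ and $M_1$ drives the arguments of Keller and Kaledin as well. Corollary 4 is the Dennis–Waldhausen rotation argument (see [BM]), which is also used in [K]. Resolving an extension by split ones is a standard simplicial device. In Lemma 2, the telescope plays the role of an auxiliary bicomplex in [K, Proposition 3.13], and the use of finite degree goes back to Dold–Puppe [DP] and Illusie [I]; see also [BrM, §3].

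### Conventions

An *equivalence* is a map that is a chain homotopy equivalence of underlying complexes. Total complexes use direct sums, and $\otimes^L$ denotes the bar complex.

Like [K] (see Lemma 4.3 there), we need quasi-isomorphisms between our bimodules to be equivalences. This is automatic over a field or any ring of finite global dimension. Over a general ring, either of the following readings ensures it, and the proof covers both:

* the Hom complexes of $A,B,C$ are h-projective over $k$, and hence so are all the bimodules built from them below;
* quasi-isomorphisms are taken in the split exact category of projective $k$-modules.

Without some such convention the statement is false; see §5.

## 2. The twisted Hochschild complex

We use two classical results [DP, §§1–3].

* **Dold–Kan.** Normalization identifies (co)simplicial modules with non-negative (co)chain complexes. Normalized and unnormalized complexes are naturally equivalent. Any functor, applied termwise, preserves the maps that normalize to equivalences.
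* **Eilenberg–Zilber.** The complex of the diagonal of a bi(co)simplicial module is equivalent to its total complex. The maps and homotopies are natural, so they commute with any further differentials.

We use part (a) of the next standard lemma without comment whenever we totalize a levelwise equivalence of simplicial objects.

**Lemma 1.** *A chain map is an equivalence in each of the following cases.*

*(a) It preserves exhaustive, termwise split, increasing filtrations indexed by $n\ge0$, and is an equivalence on all stages or on all graded pieces.*

*(b) It is the totalization of a rowwise equivalence of bicomplexes with finitely many columns.*

*Proof.* The cone has contractible graded pieces, respectively rows. Assemble their contractions into a map $h$. Then $dh+hd=1-\nu$, where $\nu$ lowers the filtration in (a) and raises the column index in (b). Thus $\nu$ is locally nilpotent, and the null-homotopic map $1-\nu$ is invertible. ∎

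### Simplicial-cosimplicial modules

An *sc-module* is a functor from $\Delta^{op}\times\Delta$ to projective modules. Tensor products and $F$ are applied pointwise. By Dold–Kan, we identify an sc-module with a bicomplex $X^i_j$, where $i,j\ge0$. Its anticommuting differentials are $\partial$, which lowers the column index $j$, and $\delta$, which raises the row index $i$.

Write $\lambda X$ for the total complex, with $X^i_j$ in degree $j-i$. Write $\mathrm{sk}_nX$ for the part in columns $\le n$. A map $\phi$ of sc-modules is an *equivalence* if $\lambda\phi$ is one.

The functor $\lambda$ has a right adjoint $\rho$, given by
$$(\rho M)^i_j=M_{j-i}\oplus M_{j-i-1},\qquad \partial(a,b)=(b,0),\qquad \delta(a,b)=(da-b,\,-db).$$
The second summand is omitted when $j=0$. A chain map $\phi:\lambda X\to M$ corresponds to $x\mapsto(\phi x,\phi\partial x)$.

Let $0=M^{(-1)}\subset M^{(0)}\subset\cdots$ be a termwise split filtration of $M$, with $M^{(j)}$ in degrees $\le j$. Its *telescope* is the sub-bicomplex of $\rho M$ whose column $j$ consists of the pairs with $a\in M^{(j)}$ and $b\in M^{(j-1)}$. This column is the cone of $M^{(j-1)}\to M^{(j)}$. Hence $(a,b)\mapsto a$ gives an equivalence
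$$\text{column $j$ of the telescope}\ \xrightarrow{\ \sim\ }\ M^{(j)}/M^{(j-1)}. \tag{2}$$
For $M^{(j)}=M_{\le j}$, $j\ge0$, the telescope is all of $\rho M$. By Lemma 1(a), the counit $\lambda\rho M\to M$ is therefore an equivalence.

The associative and unital Eilenberg–Zilber map gives equivalences
$$\lambda(\rho M\otimes\rho N)\to\lambda\rho M\otimes\lambda\rho N\to M\otimes N.$$
The adjoint of their composite is an equivalence
$$\rho M\otimes\rho N\to\rho(M\otimes N), \tag{3}$$
and it makes $\rho$ lax monoidal. Thus $\rho$ takes DG algebras and DG bimodules to sc-algebras and sc-bimodules.

### The complex

The module $\mathrm{Cycl}^l(V_0\otimes\dots\otimes V_m)$ is spanned by *circular tensors*. These have $l(m+1)$ factors placed around a circle, taken from $V_0,\dots,V_m,V_0,\dots$ in turn, modulo rotation by $m+1$ places. Changing the starting point gives natural isomorphisms
$$\tau:F(V\otimes W)\cong F(W\otimes V).$$
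A general *trace functor* is a functor with such isomorphisms, equal to the identity when $V=k$, that compose as rotations do [K, Definition 2.1].

Give the number $j$ to each of the $l$ gaps that follow a factor from $V_j$. For an algebra $R$ and a bimodule $M$, the modules
$$Z_m(R,M)=F(M\otimes R^{\otimes m})$$
form a simplicial module: $d_j$ multiplies across the gaps numbered $j$, and $s_j$ inserts $1$ in them. For general $F$ one applies $F$ to the usual Hochschild operators, using $\tau$ for the last face.

For an sc-algebra $R$ with an sc-bimodule $M$, put
$$CH(R,M)=\mathrm{Tot}_m\,\lambda Z_m(R,M).$$
For a DG algebra with a DG bimodule, put $CH(R,M)=CH(\rho R,\rho M)$.

For a DG category $A$ and a finite set $S$ of objects, let $A^S=\bigoplus_{a,a'\in S}A(a,a')$, and define $M^S$ likewise. Then
$$CH(A,M)=\varinjlim_S CH(A^S,M^S).$$
These are Definitions 4.1 and 5.1 of [K]. The transition maps come from extending the functor $CH$ to non-unital homomorphisms. We see at the start of §4 that there is exactly one way to do so.

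## 3. Resolutions and products

The functor $\mathrm{Cycl}^l$ clearly satisfies (D). Property (D) implies that $F$ commutes with the union of a sequence of split inclusions.

**Lemma 2.** *A functor $F$ satisfying (D) preserves equivalences of sc-modules.*

*Proof.* A chain homotopy $\lambda(k[\Delta^1])\otimes M\to N$ gives a simplicial homotopy $k[\Delta^1]\otimes\rho M\to\rho N$, by the unit of the adjunction and (3). Every functor preserves simplicial homotopies, so $F\rho$ preserves equivalences. It therefore suffices to show that $FX\to F\rho\lambda X$ is an equivalence for every $X$. By Lemma 1(a), applied to the filtrations induced by the skeleta of $X$, we may assume $X=\mathrm{sk}_nX$.

Put $M=\lambda X$, and let $T$ be the telescope of the filtration $M^{(j)}=\lambda\,\mathrm{sk}_jX$. The unit factors as
$$X\longrightarrow T\subset\rho M.$$
By Dold–Kan, $F$ preserves columnwise equivalences and rowwise equivalences. On each column, $X\to T$ is a section of (2). So $FX\to FT$ is an equivalence by Lemma 1(a).

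The map $(a,b)\mapsto(0,a)$ contracts the rows of $\rho M$ and preserves $T$. Thus $\rho M/T$ has contractible rows. It also lies in columns $\le n$. Consequently, for $r\ge n$, the termwise split inclusion $\mathrm{sk}_rT\to\mathrm{sk}_r\rho M$ is a rowwise equivalence, and so is
$$F(\mathrm{sk}_rT)\to F(\mathrm{sk}_r\rho M). \tag{4}$$

Both sides of (4) lie in columns $\le lr$. Indeed, the $m$-simplices of an $r$-skeletal simplicial module form a direct sum indexed by monotone surjections $\{0,\dots,m\}\to\{0,\dots,j\}$ with $j\le r$. Each such surjection has at most $r$ jumps. If $m>lr$, any $l$ of them factor through a common degeneracy. By (D), every $m$-simplex is then a sum of degenerate ones after we apply $F$.

So (4) is an equivalence by Lemma 1(b). Let $r\to\infty$ and use Lemma 1(a). ∎

Call an augmented simplicial DG bimodule $X_\bullet\to Y$ a *resolution* if $\mathrm{Tot}_nX_n\to Y$ is an equivalence. For sc-bimodules, require this after applying $\lambda$. Since $\lambda\rho\simeq\mathrm{id}$, the functor $\rho$ preserves resolutions.

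**Corollary 3.** *For a resolution $X_\bullet\to Y$ of $R$-bimodules, the map*
$$\mathrm{Tot}_n\,CH(R,X_n)\to CH(R,Y)$$
*is an equivalence. In particular, $CH(R,-)$ preserves equivalences.*

*Proof.* It suffices to treat sc-bimodules and to fix the Hochschild degree $m$. Let $X$ be the diagonal of $X_\bullet$ in its two simplicial directions. By Eilenberg–Zilber, $X\otimes R^{\otimes m}\to Y\otimes R^{\otimes m}$ is an equivalence. Also by Eilenberg–Zilber,
$$\mathrm{Tot}_n\,\lambda F(X_n\otimes R^{\otimes m})\simeq\lambda F(X\otimes R^{\otimes m}),$$
compatibly with the augmentations. Apply Lemma 2. ∎

**Corollary 4 (rotation).** *Let $U,R$ be DG algebras, $P$ a $(U,R)$-bimodule and $Q$ an $(R,U)$-bimodule. Suppose that bimodule maps $P\otimes_RQ\to M$ and $Q\otimes_UP\to N$ induce equivalences $P\otimes^L_RQ\to M$ and $Q\otimes^L_UP\to N$. Then there are equivalences*
$$CH(U,M)\xleftarrow{\ \sim\ }W(P,Q)\xrightarrow{\ \sim\ }CH(R,N),$$
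*natural in all the data.*

*Proof.* Put
$$W(P,Q)=\mathrm{Tot}_{m,n}\,\lambda F\big(\rho P\otimes(\rho R)^{\otimes n}\otimes\rho Q\otimes(\rho U)^{\otimes m}\big).$$
By (3), the bar construction $\rho P\otimes(\rho R)^{\otimes\bullet}\otimes\rho Q$ is a resolution of $\rho M$. Corollary 3 gives the left arrow. The rotation $\tau$ identifies $W(P,Q)$ with $W(Q,P)$, which gives the right arrow. ∎

**Lemma 5.** *The functor $\mathrm{Cycl}^l$ satisfies (P).*

*Proof.* Since $\rho$ preserves products, it suffices to give a natural homotopy for ordinary algebras. We use unnormalized chains.

The module $Z_m(R_0\times R_1,N_0\times N_1)$ is graded by the colourings of the factors of a circular tensor by $0$ and $1$. Its monochromatic part is $Z_m(R_0,N_0)\oplus Z_m(R_1,N_1)$. Let $\pi_i$ kill a coloured tensor if the colour changes at some gap numbered less than $i$, and fix it otherwise. Thus $\pi_0=1$, and $\pi_{m+1}$ is the projection of $Z_m$ onto its monochromatic part.

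The face $d_j$ kills any tensor whose colour changes at a gap numbered $j$. On other coloured tensors it removes those gaps and leaves the colours on either side of the remaining gaps unchanged. Therefore
$$d_j\pi_i=\pi_{i-1}d_j\quad(j<i),\qquad d_j\pi_i=\pi_id_j\quad(j\ge i).$$
For $h_i=\pi_{i+1}s_i$, it follows that
$$d_jh_i=\begin{cases}h_{i-1}d_j,&j<i,\\ \pi_j,&j=i,\ i+1,\\ h_id_{j-1},&j>i+1.\end{cases}$$
So $h=\sum_{i=0}^m(-1)^ih_i$ and $b=\sum_j(-1)^jd_j$ satisfy $bh+hb=1-\pi_{m+1}$. ∎

## 4. Proof of the theorem

From now on $F$ is any trace functor as in the theorem.

We first replace categories by algebras. Write $R_+=k\oplus R$ for $R$ with a unit adjoined. If $R$ is already unital, then $R_+\cong R\times k$. By (P), the map $CH(R_+,M)\to CH(R,M)$ is an equivalence.

Since $R_+$ is functorial for non-unital homomorphisms, this extends $CH$ to them, up to homotopy. The extension is unique, because the natural section $R\to R_+$ must induce the inverse equivalence. Passing to the union over $S$ and using (D), we obtain
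$$CH(A,M)\simeq CH\Big(A_+,\ \bigoplus_{a,a'}M(a,a')\Big),\qquad A_+=k\oplus\bigoplus_{a,a'}A(a,a').$$

We therefore regard modules over $A,B,C$ as modules over $A_+,B_+,C_+$, by summing over objects. This does not change derived tensor products, because representable modules become direct summands of free ones. Write $H(M)=CH(B,M)$.

### Step 1. What exactness says

Put $L=C[-1]$. Let $0\to L\to E\to C\to0$ be the standard sequence of $C$-bimodules, with $E=\mathrm{cone}(\mathrm{id}_C)[-1]$ contractible. Restrict it to $B$ and form the pullback
$$K=B\times_CE.$$
Thus $K$ is the homotopy fibre of $B\to M_1$. For every $C$-bimodule $N$, we claim:

1. ${}_AN\simeq0$ and $C_A\simeq0$.
2. $C_B\otimes^L_B{}_BN\to N$ is an equivalence.
3. $A\to{}_AB_A$ and ${}_AK\to{}_AB$ are equivalences.
4. $B_A\otimes^L_A{}_AK\to K$ is an equivalence.

Let $f_!=B_A\otimes_A^L-$ and $g_!=C_B\otimes_B^L-$ be the left adjoints of $f^*$ and $g^*$. Claim 1 follows from $f^*g^*=0$ and its adjoint form $g_!f_!=0$. Claim 2 holds because $g^*$ is fully faithful.

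An adjoint of a localization functor is fully faithful [GZ, I.1.3]. Applied to $f_!$, this gives the first half of claim 3. The second half follows from claim 1.

For claim 4, fix an object $b$. The left module $K(b,-)$ is the fibre of the unit $X\to g^*g_!X$ for $X=B(b,-)$, so $g_!$ kills it. Hence the cone $Y$ of $f_!f^*K(b,-)\to K(b,-)$ is killed by both $f^*$ and $g_!$. Since $f^*Y=0$, it is a direct summand of some $g^*Y'$. But $\mathrm{Hom}(Y,g^*Y')=\mathrm{Hom}(g_!Y,Y')=0$, so $Y=0$.

By claims 3 and 4, $K\to B\to M_1$ represents the triangle (1).

### Step 2. The split case

We show that, for every $C$-bimodule $N$, the projections give an equivalence
$$H(K\oplus{}_BN_B)\xrightarrow{\ \sim\ }H(K)\oplus H({}_BN_B). \tag{5}$$

Over $R=A_+\times C_+$, consider the row and the column
$$P=\begin{pmatrix}P_0&P_1\end{pmatrix}=\begin{pmatrix}B_A&{}_BN\end{pmatrix},\qquad
Q=\begin{pmatrix}Q_0\\Q_1\end{pmatrix}=\begin{pmatrix}{}_AK\\C_B\end{pmatrix}.$$
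They are a $(B_+,R)$-bimodule and an $(R,B_+)$-bimodule. By Step 1, the action maps, together with the zero maps off the diagonal, induce equivalences
$$P\otimes^L_RQ\to K\oplus{}_BN_B,\qquad
Q\otimes^L_BP\to\begin{pmatrix}{}_AK_A&0\\0&N\end{pmatrix}.$$
Indeed, the off-diagonal entries of $Q\otimes_B^LP$ are
$${}_AK\otimes^L_B{}_BN\simeq{}_AN\simeq0,\qquad C_B\otimes^L_BB_A\simeq C_A\simeq0.$$

So Corollary 4 applies to $(P,Q)$, and likewise to $(P_0,Q_0)$ and $(P_1,Q_1)$. The projections give a commutative diagram whose horizontal arrows are equivalences:
$$\begin{array}{ccccc}
H(K\oplus{}_BN_B)&\longleftarrow&W(P,Q)&\longrightarrow&CH(R,\ {}_AK_A\times N)\\
\downarrow&&\downarrow&&\downarrow\\
H(K)\oplus H({}_BN_B)&\longleftarrow&W(P_0,Q_0)\oplus W(P_1,Q_1)&\longrightarrow&CH(A,{}_AK_A)\oplus CH(C,N).
\end{array}$$
The right vertical arrow is an equivalence by (P). This proves (5).

For $N=C$, the two summands of the bottom row, together with claim 3, also identify the outer terms in the theorem:
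$$H(M_0)\simeq H(K)\simeq CH(A,{}_AK_A)\simeq CH(A),\qquad H(M_1)\simeq CH(C).$$

### Step 3. The general case

We now omit the subscripts for restriction to $B$. The maps $K\to B$ and $E\to C$ are termwise split surjections with the same kernel $L$. In degree $n$, their Čech nerves are the $(n+1)$-fold fibre products
$$K_n=K\times_B\dots\times_BK\cong K\oplus L^{\oplus n},\qquad
E_n=E\times_C\dots\times_CE\cong E\oplus L^{\oplus n}.$$
The isomorphisms send $(x_0,\dots,x_n)$ to $(x_0;\,x_1-x_0,\dots,x_n-x_0)$. The diagonal copies of $K$ and $E$ are constant simplicial subobjects, and they correspond to the first summands. The map $K_n\to E_n$ is the sum of $K\to E$ and the identity of $L^{\oplus n}$.

By (5) with $N=L^{\oplus n}$, the projection $H(K_n)/H(K)\to H(L^{\oplus n})$ is an equivalence. Since $E$ is contractible, Corollary 3 gives the same for $H(E_n)/H(E)$. Hence the simplicial map
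$$H(K_n)/H(K)\longrightarrow H(E_n)/H(E)$$
is an equivalence for every $n$.

The normalized complexes of $K_\bullet$ and $E_\bullet$ are $L\to K$ and $L\to E$. So $K_\bullet\to B$ and $E_\bullet\to M_1$ are resolutions. Totalizing and applying Corollary 3, we find that
$$\mathrm{cone}\big(H(K)\to H(B)\big)\longrightarrow\mathrm{cone}\big(H(E)\to H(M_1)\big)$$
is an equivalence. Since $H(E)\simeq H(0)=0$, this gives the distinguished triangle
$$H(K)\to H(B)\to H(M_1)\to .$$
The theorem is proved. ∎

## 5. Remarks

**The maps.** The arrows of the resulting triangle $CH(A)\to CH(B)\to CH(C)\to$ are composites of rotations and changes of coefficients. This is how [K, §5.1] defines the maps induced by $f$ and $g$.

**Other representatives.** Suppose (1) is represented by a short exact sequence $0\to M'\to M\to M''\to0$. Step 3 applies verbatim to $M\to M''$, because (5) is invariant under equivalences of either summand. It shows that $H(M)/H(M')\to H(M'')$ is an equivalence.

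**Other functors.** The operators in Lemma 5 are defined before taking coinvariants and commute with $\mathbb Z/l$. So the theorem also holds with coinvariants replaced by invariants, or by any homology, cohomology or Tate cohomology group of $\mathbb Z/l$.

**The convention of §1 is needed.** Let $k=\mathbb Z/4$, and let $V$ be the acyclic complex with basis $e_i$, $i\in\mathbb Z$, and $de_i=2e_{i-1}$. The cycle $2e_0\otimes e_0$ of $V\otimes V$ is not a boundary, because the coefficients of every boundary sum to zero.

If we allowed this non-h-projective complex and inverted all homology isomorphisms, then $0\to k\to k\oplus V$, with $V^2=0$, would be an exact sequence. It has $M_0=0$ and $M_1=k\oplus V$. Take $l=3$ and grade $CH(k,k\oplus V)$ by the number of factors from $V$. The part of weight $0$ is $CH(k)$. The part of weight $2$ is equivalent to $V\otimes V$, by (3) and because $\mathbb Z/3$ permutes the three placements of the two factors freely. So $CH(B)\to CH(B,M_1)$ is not a homology isomorphism, although $M_0=0$.

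## References

[BM] A. Blumberg, M. Mandell, *Localization theorems in topological Hochschild homology and topological cyclic homology*, Geom. Topol. 16 (2012), 1053–1120.

[BrM] L. Brantner, A. Mathew, *Deformation theory and partition Lie algebras*, arXiv:1904.07352.

[DP] A. Dold, D. Puppe, *Homologie nicht-additiver Funktoren. Anwendungen*, Ann. Inst. Fourier 11 (1961), 201–312.

[GZ] P. Gabriel, M. Zisman, *Calculus of fractions and homotopy theory*, Springer, 1967.

[HNS] Y. Harpaz, T. Nikolaus, V. Saunier, *Trace methods for stable categories I: The linear approximation of algebraic K-theory*, arXiv:2411.04743.

[HSS] M. Hoyois, S. Scherotzke, N. Sibilla, *Higher traces, noncommutative motives, and the categorified Chern character*, Adv. Math. 309 (2017), 97–154.

[I] L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Math. 239, Springer, 1971.

[K] D. Kaledin, *Trace theories and localization*, Contemp. Math. 643 (2015), 227–262; arXiv:1308.3743.

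[Ke] B. Keller, *Invariance and localization for cyclic homology of DG algebras*, J. Pure Appl. Algebra 123 (1998), 223–273; *On the cyclic homology of exact categories*, ibid. 136 (1999), 1–56.

[M] Z. Mao, *Equivariant aspects of de-completing cyclic homology*, arXiv:2410.05994; *Noncommutative relative de Rham–Witt complex via the norm*, arXiv:2410.05998.
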